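# The mixing time of the Burnside process on integer partitions

Claude

*Autonomous unpublished manuscript*

**Abstract.** Replace a permutation by a uniformly random permutation commuting with it, and record the cycle type. This chain has uniform stationary law on partitions of $n$ and is used as a sampler. We prove that its $\alpha$-mixing time is asymptotic to $n\log(1/\alpha)$ for $\alpha<1/2$, and find the whole limit profile. The relaxation time is asymptotic to $n$, and there is an $\ell^2$ cutoff at $\sqrt{\zeta(2)}\,n^{3/2}$. From the identity, the distance at time $ne^{-s\sqrt{\log n}}$ tends to $1-e^{-s^2}$. Typical starts mix in $\sqrt n\,(\log n)^{O(1)}$ steps. The reflected chain of Diaconis and Howes mixes within $n^{1/2+o(1)}$ steps from every start.

## 1. Introduction

The Burnside process of Jerrum [J] samples a uniform orbit of a finite group action. For $S_n$ acting on itself by conjugation, each half-step moves to a uniform element of the centralizer of the current permutation. Let $P$ be the induced kernel on the set $\mathcal P_n$ of cycle types; a full Burnside step is $P^2$. The kernel $P$ is symmetric, so the uniform law $\pi$ is stationary. Put
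$$\mathsf d_\lambda(t)=\|P^t(\lambda,\cdot)-\pi\|_{\rm TV},\qquad \mathsf d(t)=\max_\lambda \mathsf d_\lambda(t).$$
Times are rounded down throughout.

**Previous work.** Burnside processes can be exponentially slow [GJ]. The process on words is now well understood. Diaconis, Lin and Ram [DLR] diagonalized the binary case. Feng and Paguyo [FP1, FP2], extending work of Crane–Lalley and Nestoridi–Sly, found the limit profile for every fixed alphabet. Rates are also known for set partitions [Pa], Sylow double cosets [H], and conjugacy classes of CA groups [R].

Integer partitions head the list of practical applications in [DLR, §2.4], which notes that "no explicit rates have been proven for any of these examples." Diaconis and Tung [DT] studied $P$ and reported apparent convergence in about 30 steps for $n\approx10^9$. Their formula for the transitions from an $n$-cycle implies a lower bound of order $n$ when $n$ is prime. Diaconis and Howes [DH] observed autocorrelation in simulations and introduced the empirically faster *reflected chain*, which transposes the partition before each step. General minorization bounds give $O(n!)$ steps (see [FP1, §1.1]). I know of no previous polynomial upper bound for either chain.

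**Results.** For $c>0$ let
$$\Psi(c)=\sup\Big\{1-\prod_i\big(1-e^{-c/x_i}\big)\Big\},$$
where the supremum is over finite lists of positive numbers with $\sum x_i\le1$.

**Theorem 1 (worst start).** As $n\to\infty$:

(a) $\mathsf d(cn)\to\Psi(c)$ for every $c>0$, and $\Psi(c)=e^{-c}$ for $c\ge\log2$. Hence $t_{\rm mix}(\alpha)\sim n\log(1/\alpha)$ for $0<\alpha<1/2$, and there is no total variation cutoff.

(b) The spectral gap and the absolute spectral gap are both asymptotic to $1/n$.

(c) The worst-case chi-square distance at time $cn^{3/2}$ tends to $\infty$ if $c<\sqrt{\zeta(2)}$, and to $0$ if $c>\sqrt{\zeta(2)}$.

**Theorem 2 (the identity).** For every $s>0$,
$$\mathsf d_{1^n}\big(ne^{-s\sqrt{\log n}}\big)\longrightarrow 1-e^{-s^2}.$$

So the start used in simulations needs $n^{1-o(1)}$ steps.

**Theorem 3 (typical starts).** There is an absolute constant $C$ such that, for all but an $o(1)$ fraction of $\lambda\in\mathcal P_n$, we have $\mathsf d_\lambda(\sqrt n)=1-o(1)$ and $\mathsf d_\lambda(\sqrt n\log^Cn)=o(1)$.

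**Theorem 4 (reflection).** For every $\varepsilon>0$, the worst-case total variation distance of the reflected chain at time $n^{1/2+\varepsilon}$ tends to $0$.

Thus reflection gives a polynomial speed-up. I do not claim that Theorem 4 is sharp, and the experiments in [DH] suggest that it is not. All four theorems concern cycle types, not the unlumped walk on $S_n$.

**Outline.** Section 3 shows that entropy decays on the time scale $\sqrt n$ unless very large blocks are present. Section 4 deduces Theorems 3 and 4. Sections 5 and 6 use time reversal to show that large prime factors are the only lasting obstruction. Sections 7 and 8 compute how long these factors survive.

**Conventions.** Let $L=2+\log_2n$. Let $\tau_*=n^{o(1)}$ be the largest number of divisors of an integer $\le n$. Constants $c,C>0$ may change from line to line. *Negligible* means $O(n^{-A})$ for every $A$, and *w.h.p.* means with probability $1-o(1)$.

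Step $t$ leads from $\lambda_t$ to $\lambda_{t+1}$. We write $D$ for relative entropy and $\operatorname{Ent}g=\mathbb E g\log g-\mathbb Eg\log \mathbb Eg$. The quantity $H_t=D(\mathrm{law}(\lambda_t)\|\pi)$ is nonincreasing and at most $3\sqrt n$. We use Pinsker's inequality and
$$\mathbb E_\mu F\le D(\mu\|\mu')+\log\mathbb E_{\mu'}e^F. \tag{1}$$
From number theory we use the prime number theorem, Mertens' estimate $\sum_{p\le x}1/p=\log\log x+\text{const}+O(1/\log x)$, and the Hardy–Ramanujan estimate
$$\mathsf p(m):=|\mathcal P_m|\asymp e^{2\sqrt{\zeta(2)m}}/(m+1).$$

## 2. One step

Let $a_l$ be the multiplicity of the part $l$. A *rectangle* $(l,m)$ is a group of $m$ parts equal to $l$. It has *width* $l$, *height* $m$ and *area* $lm$. The centralizer is $\prod_l C_l\wr S_{a_l}$, so a step has the following description [DT, DH].

1. **Cut.** Independently for each $l$, take a uniform permutation of $a_l$ objects. Each $m$-cycle gives an *input* rectangle $(l,m)$.
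2. **Twist.** Each input $(l,m)$ independently picks a uniform $u\in\mathbb Z/l$. It becomes the *output* $(lm/d,d)$, where $d=\gcd(u,l)$.
3. **Glue.** The new partition is the union of the outputs.

Twisting preserves area. For $d\mid l$,
$$\frac1{Ld}\le\mathbb P(\gcd(u,l)=d)=\frac{\varphi(l/d)}l\le\frac1d. \tag{2}$$
In particular, a given input produces height at least $y$ with probability at most $\tau_*/y$.

Rectangles are the orbits of the group generated by two successive permutations, so we can follow a point $x\in[n]$ through them. If its part is $l$, its input height is uniform on $\{1,\dots,a_l\}$. If a prime $p$ divides its part, this remains so with probability at least $1-1/p$.

**Stationarity.** Under $\pi$, the input counts $(c_{l,m})$ have law
$$\hat\pi(c)=\frac1{\mathsf p(n)}\prod_{l,m}\frac{m^{-c_{l,m}}}{c_{l,m}!}.$$
Put $w_N=\sum_{m\mid N}1/m$, so that $1\le w_N\le L$ for $N\le n$. The areas form a partition $\nu$ of $n$ whose multiplicities $(c_N)$ have law
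$$\rho(\nu)=\frac1{\mathsf p(n)}\prod_N\frac{w_N^{c_N}}{c_N!}.$$
Given $\nu$, the heights are independent, and area $N$ has height $m\mid N$ with probability $1/(mw_N)$. The pair of input and output heights $(m,d)$ has probability $\mathbf 1_{md\mid N}\,\varphi(N/md)/(Nw_N)$, which is symmetric. Hence the stationary process is invariant under time reversal, with inputs and outputs exchanged.

Hardy–Ramanujan gives $\mathsf p(m-N)/\mathsf p(m)\le Ce^{-N/\sqrt m}$. In a stationary step on $\mathcal P_m$ we have $\mathbb Ec_N=w_N\mathsf p(m-N)/\mathsf p(m)$, so
$$\mathbb P(\text{some area exceeds }x)\le Cm^2e^{-x/\sqrt m}. \tag{3}$$

**Deletion property.** Given one cycle of a uniform permutation, the rest is uniform. Therefore, given one input and its twist, the other rectangles form a step from the partition with that input deleted.

**Lemma 5.** Consider a step from any partition of size at most $n$.

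(a) The expected number of outputs $(l,d)$ is at most $1/d$. Outside a negligible event, no width receives more than $L^2$ outputs.

(b) Outside a negligible event, there are at most $10\sqrt n$ rectangles.

(c) Let $A_l$ be the total height of the outputs with width $l$ and height at least a given $y$. Then $\mathbb EA_l^2\le3\,\mathbb E\sum d^2$, summed over the heights $d$ of those outputs. The new multiplicities $a'_l$ satisfy
$$\mathbb E[la_l'^2]\le3n,\qquad \mathbb E\sum_l la_l'^2\le3n\tau_*.$$

*Proof.* (a) With $N=ld$, the expectation is at most $\sum_{m\mid l}\frac1m\frac{\varphi(l/m)}{N/m}=\frac1d$. By deletion, the number $X$ of outputs of width $l$ has $j$th factorial moment at most $L^j$. Thus $\mathbb E2^X\le e^L$.

(b) The number $k$ of rectangles has $\mathbb E2^k=\prod(a_l+1)$. This product counts sub-multisets of the partition, so it is at most $(n+1)\mathsf p(n)$.

(c) Given an output $(l,d)$, the other outputs of width $l$ and height at most $d$ have expected total height at most $d$, by (a) and deletion. Expanding $A_l^2$ gives the first claim. Taking $y=1$ and using (2), $\mathbb E[la_l'^2]$ is at most three times the expected sum of the areas divisible by $l$. Both remaining bounds follow. ∎

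## 3. Entropy production

For a partition $\nu$ with parts $N_1,\dots,N_k$, let $\nu^{ij}$ be obtained by merging parts $i$ and $j$. Put $\nabla_{ij}f=f(\nu^{ij})-f(\nu)$.

**Proposition 6.** For all $n$ and all $f\ge0$,
$$\operatorname{Ent}_\rho f^2\le L^C\,\mathbb E_\rho\Big[\frac1k\sum_{i<j}(\nabla_{ij}f)^2\Big].$$

We reduce to constant weights, using the ideas of entropic independence [AJKPV] and localization [CFYZ, CE].

*Proof.* For weights $1\le v_N\le w_N$, let $\rho_m^v=Z_m^{-1}\prod v_N^{c_N}/c_N!$ be the corresponding law on $\mathcal P_m$. Put $b_N=\mathbb Ec_N=v_NZ_{m-N}/Z_m$. All constants below are uniform in $v$ and $m\ge1$.

*Step 1: comparison with Poisson laws.* The law $\rho_m^v$ is that of independent Poisson variables $c_N$ with means $v_Ne^{-\beta N}$, conditioned on $S=\sum Nc_N$ being $m$. Choose $\beta$ so that $\mathbb ES=m$. Since $\sum_{N\le x}w_N\le\zeta(2)x$, the $j$th cumulant of $S$ is $\asymp\beta^{-j-1}$ for $j\le3$, and $\beta\asymp m^{-1/2}$. With $q=e^{-\beta}$,
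$$-\log|\mathbb Ee^{i\theta S}|\ge\sum_Nq^N(1-\cos N\theta)=\frac{q(1+q)(1-\cos\theta)}{(1-q)\big((1-q)^2+2q(1-\cos\theta)\big)}.$$
On the period centred at $0$, this is at least $c\min(\theta^2\beta^{-3},\beta^{-1})$. Fourier inversion therefore gives a uniform Gaussian local limit theorem. Treating bounded $m$ directly, we get
$$\max_x\mathbb P(S=x)\le Cm^{-3/4},\qquad \mathbb P(S=m-N)\ge cm^{-3/4}\quad(0\le N\le m^{3/4}). \tag{4}$$
The upper bound also holds when all the means are halved.

Call $N$ *small* if $N\le m^{3/4}$, and *large* otherwise. By (4), $b_N\le Cv_Ne^{-\beta N}$ for all $N$, and $b_N\asymp v_Ne^{-\beta N}$ for small $N$. Colour each part red or blue by a fair coin. By (4), the small parts of either colour have bounded density with respect to their unconditioned Poisson law.

For the large parts, (4) gives $Z_m\asymp m^{-3/4}e^{I(m)}$, where $I(m)=\beta m+\sum v_Ne^{-\beta N}$. As $I''=-1/\operatorname{Var}S\le-cm^{-3/2}$, the function $I(m)-\frac34\log m$ is concave beyond an absolute constant. So $\log Z_m$ is within $O(1)$ of a concave function on $[0,\infty)$. Consequently $Z_{m'-N}/Z_{m'}\le CZ_{m-N}/Z_m$ for $N\le m'\le m$. By telescoping, the large parts have given counts $(c_N)$ with probability at most $\prod(Cb_N)^{c_N}/c_N!$. Also $\sum_{N\text{ large}}b_N=O(1)$.

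We have split the parts into three groups. Each has density at most $C$ with respect to a Poisson law with means at most $Cb_N$.

*Step 2: entropic independence.* Put $\mathrm{kl}(a,b)=a\log(a/b)-a+b$. We claim that every law $\mu$ on $\mathcal P_m$ satisfies
$$\sum_N\mathrm{kl}(\mathbb E_\mu c_N,b_N)\le C\,D(\mu\|\rho_m^v). \tag{5}$$
Let $\psi(x)=e^x-1-x$ and $X=\sum\xi_Nc_N$, with all $\xi_N\ge-1$. Let $X'$ be the contribution of one group, and let $\mathbb E_0$ refer to its Poisson law. For $0<s\le1/3$ put $Y=3s(X'-\mathbb E_0X')$. Then
$$\Lambda:=\log\mathbb E_0e^Y\le C\sum b_N\psi(3s\xi_N)\le Cs^2\sum b_N\psi(\xi_N).$$
Under $\rho_m^v$ we have $\log\mathbb Ee^Y-\mathbb EY\le C\Lambda$:

- If $\Lambda\le1$, the left side is at most $\mathbb E\psi(Y)\le C\,\mathbb E_0\psi(Y)=C(e^\Lambda-1)$.
- If $\Lambda>1$, use $\mathbb Ee^Y\le Ce^\Lambda$ and $|\mathbb EY|\le2C\,\mathbb E_0Y_+\le2C\log(1+e^\Lambda)$.

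By Hölder's inequality, for a small absolute $s$,
$$\log\mathbb Ee^{s(X-\mathbb EX)}\le s\sum b_N\psi(\xi_N).$$
Now (1) gives $\sum[\xi_N\mathbb E_\mu c_N-b_N(e^{\xi_N}-1)]\le D(\mu\|\rho_m^v)/s$. Choose $\xi_N=\max(-1,\log(\mathbb E_\mu c_N/b_N))$. Each bracket is then at least $\frac14\mathrm{kl}(\mathbb E_\mu c_N,b_N)$, which proves (5).

*Step 3: removing the weights.* Normalize so that $\mu=f^2\rho$ is a probability law. During the time interval $[0,1]$, reveal each part $N$ independently at rate $\log w_N$. Under $\rho$, given the history to time $t$, the hidden parts have law $\rho_m^v$, where $v_N=w_N^{1-t}$ and $m$ is their sum.

Let $G(t)$ be the $\mu$-expected relative entropy between the conditional laws of the hidden parts under $\mu$ and $\rho$. By the chain rule, $G(0)-G(t)$ is the relative entropy of the two histories. The formula for the relative entropy of jump processes and (5) give
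$$-G'(t)=\mathbb E_\mu\sum_N(\log w_N)\,\mathrm{kl}\big(\mathbb E_\mu[c_N^{\rm hidden}\mid\text{history}],b_N\big)\le C(\log L)G(t).$$
Hence
$$\operatorname{Ent}_\rho f^2\le L^C\,\mathbb E_\rho\operatorname{Ent}(f^2\mid\text{parts revealed by time }1), \tag{6}$$
and at time $1$ the hidden parts have weights $v\equiv1$.

*Step 4: constant weights.* Let $v\equiv1$ and $2\le m\le n$. Order the parts uniformly at random, and let $A\subset[m-1]$ be the set of proper partial sums. Its law is proportional to $1/(|A|+1)!$. We claim that
$$\operatorname{Ent}f^2\le CL\,\mathcal E,\qquad\text{where }\mathcal E=\mathbb E\sum_{a\in A}\big(f(A)-f(A-a)\big)^2. \tag{7}$$
Lee and Yau [LY] proved that a uniform subset $A\subset[M]$ of any fixed size satisfies
$$\operatorname{Ent}f^2\le\frac{C\log(2M)}M\,\mathbb E\sum_{a\in A,\,b\notin A}\big(f(A-a+b)-f(A)\big)^2.$$
Routing each exchange through $A-a$ shows that $\mathbb E\operatorname{Ent}(f^2\mid J)\le CL\mathcal E$, where $J=|A|$.

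The generating polynomial of $J$ is proportional to $\sum_j\binom{m-1}jx^j/(j+1)!$. This is a multiple of the Laguerre polynomial $L^{(1)}_{m-1}(-x)$, so its roots $-x_i$ are negative reals. Its coefficients give $\sum x_i=m(m-1)$ and $\sum1/x_i=(m-1)/2$. Thus $J$ is a sum of independent Bernoulli variables with parameters in $[m^{-2},1-m^{-2}]$.

The two-point inequality [DS] for a Bernoulli($r$) variable is
$$\operatorname{Ent}F^2\le Cr\log\tfrac1{r(1-r)}\,(F(1)-F(0))^2.$$
Tensorizing it gives $\operatorname{Ent}F(J)^2\le CL\,\mathbb E[J(F(J)-F(J-1))^2]$. Take $F(j)=\mathbb E[f^2\mid J=j]^{1/2}$. Deleting a uniform element of $A$ and applying the triangle inequality in $L^2$ bounds the last expectation by $\mathcal E$. This proves (7).

Finally, apply (7) in (6). Two of $k'$ hidden parts are adjacent with probability $2/k'$. Given that parts $i,j$ are hidden, $k'$ dominates $2+\mathrm{Bin}(k-2,1/L)$, so $\mathbb E[1/k']\le2L/k$. ∎

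**Proposition 7.** For a law $\mu$ on $\mathcal P_n$, put $H=D(\mu\|\pi)$ and $\Delta=H-D(\mu P\|\pi)$.

(a) $H\le L^Cn^2\Delta$.

(b) Let $10\sqrt n\le B\le n^{2/3}$. Let $M$ be the expected sum of the areas exceeding $B$ in a step from $\mu$. Up to a negligible additive term,
$$H\le L^C(B/\sqrt n)^3\big(\sqrt n\,\Delta+M/\sqrt n\big).$$

*Proof.* Let $h$ and $h'$ be the densities of the inputs and outputs with respect to $\hat\pi$. They have the same conditional expectation $f^2$ given $\nu$. Let $h''$ be the conditional expectation of $h'$ given the glued partition. Write $H=\operatorname{Ent}f^2+A$ and $\operatorname{Ent}h'=\operatorname{Ent}f^2+A'$.

Given $\nu$, encode the heights by their $p$-adic valuations, one coordinate for each rectangle and prime. These coordinates are independent under $\hat\pi$. The twist acts on them independently, and sends each to $0$ with probability at least $1/2$. It therefore factors through erasing each coordinate with probability $1/2$. Shearer's inequality gives $A'\le A/2$.

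Since $\Delta=(A-A')+(\operatorname{Ent}h'-\operatorname{Ent}h'')$, we get $A\le2\Delta$, and both $A'$ and $\operatorname{Ent}h'-\operatorname{Ent}h''$ are at most $\Delta$. Relative entropy dominates squared Hellinger distance, so
$$H\le\operatorname{Ent}f^2+2\Delta,\qquad \|f-\sqrt{h''}\|_{L^2(\hat\pi)}^2\le4\Delta.$$

Under $\hat\pi$, the rectangles of width $1$ are the cycles of a uniform permutation of $a_1$ objects. Multiply it by the transposition of two independent uniform objects. This preserves $\hat\pi$ and $h''$, so the mean squared change in $f$ is at most $16\Delta$.

Given $\nu$, rectangles $i,j$ both have width $1$ with probability at least $1/(L^2N_iN_j)$. Conditionally on that, $\mathbb Ea_1\le N_i+N_j+k$, and they merge with probability $2N_iN_j/a_1^2$. By Jensen's inequality,
$$\mathbb E_\rho\sum_{i<j}\frac{(\nabla_{ij}f)^2}{(N_i+N_j+k)^2}\le8L^2\Delta. \tag{8}$$
With Proposition 6, this proves (a).

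For (b), put $k_0=\lfloor n/2B\rfloor$. Under $f^2\rho$, the event $k\le k_0$ has probability at most $2M/n$. On this event $\log(1/\rho)\le CL\sqrt n$. Thus $\operatorname{Ent}(f^2\mathbf 1_{k<k_0})\le CLM/\sqrt n$. Since $\operatorname{Ent}$ is subadditive, it remains to apply Proposition 6 to $f\mathbf 1_{k\ge k_0}$.

We use the following change of variables. For $F\ge0$, the formula for $\rho$ gives
$$\mathbb E_\rho\sum_{i<j}F(\nu^{ij},N_i+N_j)=\mathbb E_\rho\sum_iF(\nu,N_i)\sum_{u=1}^{N_i-1}\frac{w_uw_{N_i-u}}{2w_{N_i}}\le L^2\,\mathbb E_\rho\sum_iN_iF(\nu,N_i).$$
The nonzero terms in Proposition 6 are of four kinds.

- Terms with $k=k_0$ contribute at most $2k_0M/n\le M/\sqrt n$.
- Terms with $k_0<k\le2B$ and $N_i+N_j\le2B$ contribute at most $CL^2B^3\Delta/n$, by (8).
- For $k>k_0$ and $N_i+N_j>2B$, use $(\nabla_{ij}f)^2\le2f(\nu)^2+2f(\nu^{ij})^2$ and change variables. The contribution is at most $CM/B+CL^2BM/n$.
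- Terms with $k>2B$ are negligible, by the same argument and Lemma 5(b). ∎

Take $B=n^{1/2+\varepsilon}$ with $\varepsilon\le1/10$, and let $M_t$ be the value of $M$ at step $t$. Summing (b) gives, for $T\le n$,
$$TH_T\le n^{3\varepsilon+o(1)}\Big(\sqrt n\,H_0+n^{-1/2}\sum_{t<T}M_t+1\Big). \tag{9}$$
This also holds for the reflected chain, because transposition preserves entropy.

## 4. Typical starts and reflection

**Proof of Theorem 3.** Take $B=L^2\sqrt n$. By (3), $M_t$ is negligible in stationarity. By Markov's inequality, all but an $o(1)$ fraction of starts have $M_t\le n^{-2}$ for all $t\le n$. For these starts, Proposition 7(b) gives $H_t\le A(H_t-H_{t+1})+1/n$ with $A=L^C\sqrt n$. Hence $H_{AL}=o(1)$.

For the lower bound, note that by (4), $\hat\pi$ is a Poisson law with means $e^{-\beta lm}/m$, conditioned on an event of probability $\asymp n^{-3/4}$. Before conditioning, the number of rectangles $(p,1)$ with $p$ a prime in $[\sqrt{nL},2\sqrt{nL}]$ has mean $n^{1/2-o(1)}$. So almost every $\lambda$ has such a prime part $p$.

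After $\sqrt n$ steps, some part is still divisible by $p$ with probability at least $1-L^{-1/2}$. Under $\pi$, that event has probability at most $\sum_{j\ge1}\mathsf p(n-jp)/\mathsf p(n)=o(1)$. ∎

**Proof of Theorem 4.** Fix $\varepsilon\le1/10$. Put $B=n^{1/2+\varepsilon}$, $y=n^\varepsilon$, $s=\lceil20/\varepsilon\rceil$ and
$$\omega(x)=\frac1n\int_0^x\min(1,z/B)^s\,dz.$$
This function is convex, with $\omega(x)\le x/n$ and $\omega(ax)\le a^{s+1}\omega(x)$ for $a\ge1$. For $x\ge B$ it is at least $x/((s+1)n)$.

Let $\Omega_t\le1$ be the sum of $\omega(\text{area})$ over the inputs of step $t$. Let $\Omega_t^*$ be the same sum restricted to heights at least $y/2$.

In the time-reversed stationary chain, the inputs are produced by independent twists. Each has height at least $y/2$ with conditional probability at most $\eta=2\tau_*/y$. Therefore $\mathbb E_\pi\exp\sum_{t\le T}(\Omega_t^*-2\eta\Omega_t)\le1$. Applying (1) to trajectories, we get from any initial law
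$$\sum_{t\le T}\mathbb E\Omega_t^*\le H_0+2\eta\sum_{t\le T}\mathbb E\Omega_t. \tag{10}$$

Let $x_1\ge x_2\ge\cdots$ be the parts of $\lambda_{t+1}$. By (2) with $d=1$, $\mathbb E\Omega_t\le L\,\mathbb E\sum_i\omega(x_i)$. Let $(b_j)$ be the multiplicities of the transpose, so that $x_i=\sum_{j\ge i}b_j$. Splitting at $j=\sqrt{n/y}$ shows that the $b_j$ smaller than $y$ sum to at most $2\sqrt{ny}$. Jensen's inequality with weights $1/(jL)$ now gives
$$\sum_i\omega(x_i)\le n\,\omega(4\sqrt{ny})+\sum_i\sum_{j\ge i,\ b_j\ge y}\frac{\omega(2Ljb_j)}{jL}\le n^{-8}+(2L)^{s+1}\sum_{b_j\ge y}\omega(jb_j).$$
The next cut produces an input of width $j$ and height at least $b_j/2$ with probability at least $1/2$. Hence $\mathbb E\Omega_t\le n^{-7}+n^{o(1)}\mathbb E\Omega^*_{t+1}$.

Since $\eta=n^{-\varepsilon+o(1)}$, combining this with (10) gives $\sum_{t<T}\mathbb E\Omega_t\le n^{o(1)}(H_0+1)$ for $T\le n$. Thus $\sum_{t<T}M_t\le n^{1+o(1)}(H_0+1)$. By (9), $T=n^{1/2+5\varepsilon}$ steps give $H_T\le n^{-\varepsilon}(H_0+1)$. After $O(1/\varepsilon)$ repetitions the entropy is $o(1)$. Since $\varepsilon$ can be arbitrarily small, the theorem follows. ∎

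## 5. Counting large rectangles

We return to $P$. From now on,
$$\delta=10^{-5},\qquad\varepsilon=\delta/100,\qquad B=n^{1/2+\varepsilon},\qquad Q=n^{1-3\delta}.$$
A *top prime* is a prime in $[Q,n]$. A rectangle is *giant* if its area is at least $n^{1-\delta}$.

### Irreversible events

Call an output $(l,d)$ *hot* if $ld^2\ge n^{1+\varepsilon}$.

**Lemma 8.** The expected number of hot outputs in the first $n^3$ steps is at most $CL^2(H_0+1)$.

*Proof.* Put $j=\lceil20/\varepsilon\rceil$ and $y_l=\sqrt{n^{1+\varepsilon}/l}/(2j)$. Call $l$ *crowded* in a collection of rectangles if at least $j$ of them have width $l$ and height at least $y_l$.

Fix the inputs of a step. At most $n/(ly_l)$ of them have area at least $ly_l$. By (2), each of these gets output width $l$ with probability at most $1/y_l$. The sum of these probabilities is at most $4j^2n^{-\varepsilon}$. The twists are independent, so $r$ given widths are all crowded among the outputs with probability at most $(4j^2n^{-\varepsilon})^{jr}\le n^{-10r}$. Thus the number $X$ of such widths has $\mathbb Ee^X\le(1+2n^{-10})^n$.

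Let $F$ count the crowded widths among the *inputs*, summed over $n^3+1$ steps. By time reversal, $\mathbb E_\pi e^F\le2$. By (1), $\mathbb EF\le H_0+1$ from any initial law.

If width $l$ receives a hot output, its new multiplicity $a$ is at least $2jy_l$. The next cut makes $l$ crowded with probability at least $(3j)^{-j}$, since it suffices that the first $j$ cycles exposed have lengths in $[a/2j,a/j]$. Lemma 5(a) completes the proof. ∎

### Families

Let $R$ be a prime or a product of two distinct primes, with least prime factor $p$. The *$R$-family* consists of the parts divisible by $R$, and its *mass* is their sum. An input *enters* the family if $R$ divides its area but not its width. The family can gain mass only in this way.

Suppose the mass is $Rm$ with $m<p$. For a width $l$ in the family, $\gcd(u,l)=\gcd(u,R)\gcd(u,l/R)$, and the two factors are independent. So the family first performs a step of the chain on $\mathcal P_m$, which we call the *rescaled step*. Then each rectangle independently *departs* with probability $1-\varphi(R)/R\in[1/p,2/p]$. The height of a departing output is its rescaled height times $\gcd(u,R)\ge p$.

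The *isolated family* is this process without entries. We couple it to agree with the true family until the first entry.

**Lemma 9.** Let $J$ be a large integer with $J^{10}\le p$. Consider an isolated family of mass at most $RJ$, and let $t\ge J^3$. Given its state at time $t-J^3$, of mass $Rm$, its rescaled step $t$ is within total variation distance $2J^{-2}$ of a stationary step on $\mathcal P_m$.

*Proof.* A departure occurs during the intervening steps with probability at most $2J^4/p$. By Proposition 7(a), the chain without departures is within $J^{-2}$ of stationarity after $J^3$ steps. ∎

### Descent

Put $K(N)=(N/\sqrt n)^{1/100}$. Call an output $(l,d)$ of area $N$

- *thin* if $N\ge B$ and $l\le K(N)$;
- *balanced* if $l$ is prime and $l,d\ge n^{0.4999}$;
- *tall* if $d>n^{1/3}$.

Thin and balanced outputs are tall.

**Lemma 10.** Condition on a point $x$ lying in a thin or balanced output $(l,d)$ at step $t$. Put $N=ld$ and $K=K(N)$. With probability at least $c/L$, the next tall output containing $x$ occurs within $n$ steps, is hot, and has area at most $NK^{-1/3}$. In the thin case we may also require it to be thin or to have area less than $B$.

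*Proof.* We place $x$ in a new family that equilibrates before $x$ departs. Write $l=rl_0$, where $r=1$ in the thin case and $r=l$ in the balanced case. Thus $l_0\le K$.

*Choosing a new prime.* By deletion and Lemma 5(c), the multiplicity of $l$ at time $t+1$ lies in $[d,2d]$, except with probability at most $3n/(ld^2)=o(1)$. Fix such a state. Consider input heights $pk$ with $p$ prime and
$$\frac{K}{l_0}\le k\le\frac{2K}{l_0},\qquad \frac{N}{4K}\le R:=rp\le\frac N{2K}.$$
Every such choice has
$$p\ge n^{0.49},\qquad pR\ge n^{1+\varepsilon},$$
and $p<r$ in the balanced case.

Discard the primes for which the $R$-family is already nonempty. Each part has at most two prime factors $\ge n^{0.49}$, so this removes only $O(n/R)=o(p/L)$ primes. By the prime number theorem, at least $cd/L$ distinct heights remain, all at most $d$. So $x$ gets one of them with probability at least $c/L$. Condition on that height. W.h.p. the output of $x$ at step $t+1$ then has width divisible by $R$, height at most $K$, and area at most $2KR$.

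*No other entries.* An input of width $l_1$ can enter only if its height is a multiple of $e=R/\gcd(R,l_1)\ge p$. The expected number of such inputs is at most $L/p$. It is zero unless $a_{l_1}\ge e$, which forces $l_1a_{l_1}\ge R$ and $l_1a_{l_1}^2\ge pR$.

In steps $t+1$ and $t+2$, at most $n/R$ widths qualify. In each later step, the expected number that qualify is at most $3n\tau_*/(pR)$, by Lemma 5(c). So the expected number of other entries through step $t+p+1$ is at most $CnL\tau_*/(pR)=o(1)$. We may therefore treat the family as isolated.

*Departure.* The point $x$ departs within $p$ steps with probability at least $1/2$. Apply Lemma 9 with $J=\lceil2K\rceil$, and (3). Each step after the first $J^3$ has an area exceeding $R(2K)^{2/3}$ with probability $o(1)$. The departure decision is independent of the rescaled step. Hence the probability that $x$ departs within $p$ steps in such a rectangle is at most $(2/p)(J^3+o(p))=o(1)$.

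Before departure, the heights are at most $2K$, so the outputs are not tall. With probability at least $1/2-o(1)$, the departing output has height at least $p$ and area
$$N^*\in[R,R(2K)^{2/3}]\subset[N/4K,\ NK^{-1/3}].$$
It is tall, and it is hot because $pR\ge n^{1+\varepsilon}$. In the thin case its width is at most $(2K)^{2/3}\le K(N/4K)\le K(N^*)$. ∎

**Proposition 11.** The following bounds hold over the first $n^2/2$ steps, from any initial law.

(a) The expected total area of thin outputs is at most $n^{1/2+\varepsilon+o(1)}(H_0+1)$. So is the expected number of rectangles of area at least $B$.

(b) The expected number of giant rectangles whose area has no top prime factor is at most $n^{1-10\delta+o(1)}$.

*Proof.* Total area counts pairs consisting of an output and a point in it. For a fixed point, the map from a tall output to the next tall output is injective. So Lemma 10 compares expected total areas without double counting.

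Let $F_i$ be the expected total area of thin outputs of area at most $n^{1-i\varepsilon/300}$ in the first $n^2+in$ steps. Thin outputs have $K^{1/3}\ge n^{\varepsilon/300}$, so Lemmas 8 and 10 give
$$F_i\le CL\big(F_{i+1}+BL^2(H_0+1)\big).$$
Since $F_i=0$ for $i>150/\varepsilon$, the first claim in (a) follows.

Balanced outputs have $N\ge n^{0.9998}$ and $K^{1/3}\ge n^{0.00166}$. By the same two lemmas, their expected total area in $n^2$ steps is at most $n^{1.4984}$. Their expected number is therefore at most $n^{0.4986}$.

We next show that for every $d\mid N$,
$$\mathbb E\#\{\text{areas }N\text{ in step }t\}\le2L^2d\;\mathbb E\#\{\text{outputs }(N/d,d)\text{ in step }t+1\}. \tag{11}$$
Let $X$ count the outputs $(N,1)$ in step $t$. By (2), the left side is at most $L\,\mathbb EX$. Deletion and Lemma 5(a) give $\mathbb EX^2\le2\mathbb EX$, so $\mathbb P(X\ge1)\ge\mathbb EX/2$. When $X\ge1$, the expected number of inputs $(N,1)$ in the next step is $1$. Another use of (2) proves (11).

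Taking $d=N$ in (11) gives the second claim in (a).

For (b), let $N\ge n^{1-\delta}$ have no top prime factor. If $N$ has a divisor $d\in[n^{2\delta},n^{0.4999}]$, then $(N/d,d)$ is hot. By (11) and Lemma 8, such $N$ contribute at most $n^{0.9999+o(1)}=n^{1-10\delta+o(1)}$.

Otherwise, the prime factors of $N$ up to $n^{0.4999}$, taken with multiplicity, have product less than $n^{2\delta}$. Indeed each is less than $n^{2\delta}$, and no partial product lies in $[n^{2\delta},n^{4\delta}]$. The remaining factor exceeds $Q$ and is not prime, so it is a product of two primes exceeding $n^{0.4999}$. If $r$ is one of them, then $(r,N/r)$ is balanced. By (11), these $N$ contribute at most $2L^2n^{0.5001+0.4986}$. ∎

## 6. A Lyapunov function for large primes

Let $W_p$ be the mass of the $p$-family. With $p$ ranging over top primes, define
$$V=\sum_pW_p^2,\qquad\Gamma=\sum_p\frac{W_p^2}p,\qquad U=\sum_{l:\,a_l\ge Q}(la_l)^2,\qquad\Phi=V+\frac U{24}.$$
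The top families are disjoint, and $\Gamma\ge\sum_pW_p\ge\sqrt V$. Put $y=Q/(2L^2)$.

**Lemma 12.** From any initial law,
$$\mathbb E[\Phi_{t+1}\mid\lambda_t]\le\Phi_t-\frac{\Gamma_t}2-\frac{U_t}{25}+e_t,$$
where $e_t\ge0$ is a function of $\lambda_t$ and $\sum_{t<n^2/2}\mathbb Ee_t\le n^{2-\delta/2}$.

*Proof.* Consider one step from a fixed state, and mark new values by a prime. Let $O_p$ and $I_p$ be the areas departing from and entering the $p$-family. Put $Y=\sum_{a_l\ge Q}la_l\le U/Q$. The moments of cycle counts give
$$\mathbb EO_p=W_p/p,\qquad\mathbb EI_p\le Y/p,\qquad\mathbb EI_p^2\le U/p+(Y/p)^2.$$
Also $W_p'^2\le W_p^2-W_pO_p+2W_pI_p+I_p^2$. By Mertens' estimate, $\sum_p1/p\le4\delta$. Hence
$$\mathbb EV'\le V-\Gamma+4\delta U+4nY/Q\le V-\Gamma+5\delta U.$$

Outside a negligible event, outputs of height at least $y$ supply at least half of each multiplicity $a_l'\ge Q$, by Lemma 5(a). By Lemma 5(c), up to a negligible term, $\mathbb EU'$ is at most $12$ times the expected sum of the squared areas of those outputs.

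Suppose the area of such an output has a top prime factor $p$. Its width is at most $n/y<p$, so $p$ divides its height, and it is a departure from the $p$-family. These outputs contribute at most $\Gamma$ to the expected sum.

The remaining outputs of height at least $y$ are thin. By Proposition 11(a), the non-giant ones contribute at most $n^{1-\delta}n^{1+\varepsilon+o(1)}$ over all steps. By Proposition 11(b) and (2), the giant ones contribute at most $n^{1-10\delta+o(1)}n^2\tau_*/y=n^{2-7\delta+o(1)}$. Put these contributions and the negligible term into $e_t$, and add the bounds for $V'$ and $U'/24$. ∎

Summing the lemma gives
$$\sum_{t<n^2/2}\mathbb E(\Gamma_t+U_t)\le25\big(\mathbb E\Phi_0+n^{2-\delta/2}\big). \tag{12}$$

**Proposition 13.** Uniformly in $\lambda$ and in $n^{1-\delta/10}\le t\le n^{3/2}$,
$$\mathsf d_\lambda(t)\le100\sqrt{\Phi(\lambda)}/t+o(1).$$

*Proof.* Let $\sigma$ be the first time that $\Phi\le n^{2-\delta/2}$. We have $\Gamma/2+U/25\ge\sqrt\Phi/25$. By concavity, for $u<\sigma$,
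$$\mathbb E[\sqrt{\Phi_{u+1}}\mid\lambda_u]\le\sqrt{\Phi_u}-\frac1{50}+\frac{e_u}{2n^{1-\delta/4}}.$$
Optional stopping and Markov's inequality give $\mathbb P(\sigma>t/2)\le100\sqrt{\Phi(\lambda)}/t+o(1)$. It remains to show that any start with $\Phi\le n^{2-\delta/2}$ reaches distance $o(1)$ in $O(T)$ steps, where $T=n^{1-\delta/8}$.

From such a start, $\sum_{u<T}M_u\le Cn^{2-\delta/2}$. To see this, split the areas exceeding $B$ into three groups.

- Areas with a top prime factor sum to at most $\Gamma_u+U_u$ in step $u$, and (12) applies.
- Other giant areas contribute at most $n^{2-10\delta+o(1)}$, by Proposition 11(b).
- The rest contribute at most $n^{2-\delta+\varepsilon+o(1)}$, by Proposition 11(a).

Now (9) gives $H_T\le n^{1/2-3\delta/8+3\varepsilon+o(1)}\le n^{1/2-\delta/3}$.

Next suppose that $D(\mu\|\pi)\le h$, where $1\le h\le n^{1/2-\delta/3}$. Since $\mathbb E_\mu\log_+(d\mu/d\pi)\le h+1$, conditioning on $d\mu/d\pi\le e^{Lh}$ changes $\mu$ by at most $2/L$ in total variation. Restart from the conditioned law. Its density is at most $2e^{Lh}$, and this bound persists under $P$.

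By (3), areas exceeding $L^2h\sqrt n$ now have negligible probability. Proposition 11(a) therefore gives $\sum_{u<T}M_u\le n^{1+\varepsilon+o(1)}h^2$. By (9),
$$H_T\le n^{1/2+4\varepsilon+o(1)}h^2/T\le hn^{-\delta/8}.$$
Repeat with $h$ replaced by $\max(1,hn^{-\delta/8})$. After a bounded number of rounds, the entropy is at most $n^{-\delta/8}$, and the total conditioning error is $O(1/L)$. ∎

## 7. Proof of Theorem 1

**The function $\Psi$.** Each function in the supremum has derivative bounded in absolute value by $\sum x_i^{-1}e^{-c/x_i}\le c^{-2}$. So $\Psi$ is continuous.

The function $\log z\,\log(1-z)$ increases on $(0,1/2]$. Comparing $z=e^{-c/x}$ with $z=e^{-c}$ gives $1-e^{-c/x}\ge(1-e^{-c})^x$ for $x\le1$ and $c\ge\log2$. Hence $\Psi(c)=e^{-c}$ in that range.

**Lower bound in (a).** Given $(x_i)$, choose distinct primes $p_i\le x_in$ with $p_i\sim x_in$. Start from these parts, padded with ones, and follow one point in each. The points keep their prime factors for $cn$ steps independently, with probabilities tending to $e^{-c/x_i}$. Under $\pi$, w.h.p. no part has order $n$. Thus $\liminf\mathsf d(cn)\ge\Psi(c)$.

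**Upper bound in (a).** Fix small $\theta,\eta>0$, and call a prime *huge* if it exceeds $\eta n$. From any state, the expected number of entries into huge families is at most $O_\eta(1/\log n)\cdot\#\{l:a_l>\eta n\}$. This count is at most $1/\eta$ at time $0$. At later times its expectation is $O_\eta(1/n)$, by Lemma 5(c). So w.h.p. there are no such entries in $cn$ steps. We may treat the huge families as independent isolated families.

Put $z_t=1-(1-1/p)^t$. An isolated family of mass $jp$ is empty at time $t$ with probability at least $z_t^j$. This follows by induction on $t$, because a rectangle of area $ip$ contributes the factor
$$\frac1p+\Big(1-\frac1p\Big)z_{t-1}^i\ge z_t^i.$$
Apply the definition of $\Psi$ to the list containing $W_p/p$ copies of $p/n$ for each huge $p$. With probability at least $1-\Psi(c-2\theta)-o(1)$, no part has a huge prime factor at any time in $[(c-2\theta)n,cn]$.

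By (12), some deterministic time $u\in[(c-2\theta)n,(c-\theta)n]$ has $\mathbb E(\Gamma_u+U_u)\le Cn/\theta$. In the absence of huge primes, $\Phi\le\eta n(\Gamma+U)$. Applying Proposition 13 at time $u$ gives, uniformly in $\lambda$,
$$\mathsf d_\lambda(cn)\le\mathbb E\,\mathsf d_{\lambda_u}(\theta n)\le\Psi(c-2\theta)+C\sqrt{\eta/\theta^3}+o(1).$$
Let $n\to\infty$, then $\eta\to0$, then $\theta\to0$.

**Parts (b) and (c).** Let $p\sim n$ be the largest prime up to $n$, and let $A$ be the set of partitions having $p$ as a part. Then
$$\pi(A)=\mathsf p(n-p)/\mathsf p(n)=e^{-(2\sqrt{\zeta(2)}+o(1))\sqrt n}.$$
From every state in $A$, the chain leaves $A$ with probability $1/p$. Testing with $\mathbf 1_A$ bounds the spectral gap above by $(1+o(1))/n$.

Let $\beta_*$ be the largest modulus of a nontrivial eigenvalue. The standard inequality $\beta_*^t\le2\mathsf d(t)$ and part (a) give $\liminf n(1-\beta_*)\ge1-(\log2)/c$ for every large $c$. This proves (b).

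Finally, the worst-case chi-square distance at time $t$ lies between $(1-1/p)^{2t}/\pi(A)-1$ and $\mathsf p(n)\beta_*^{2t}$. This proves (c). ∎

## 8. Proof of Theorem 2

Put $\ell=\sqrt{\log n}$ and $t_s=ne^{-s\ell}$. A part $pK$ breaks into rectangles of area about $p\sqrt K$, and their departures can create new primes nearly that large. We show that the largest value of $p\sqrt K$ determines the mixing time on this scale.

**The first step.** The state $\lambda_1$ is the cycle type of a uniform permutation. W.h.p. it has at most $L^2$ parts. Also, w.h.p. no top prime divides two parts, since $\sum_{p\ge Q}(L/p)^2=o(1)$. Call its top families *original*.

Let $X_s$ count the parts $pK$ with $p$ a top prime and $p\sqrt K\ge t_s$. By Mertens' estimate,
$$\mathbb EX_s=\sum_{K\le e^{2s\ell}}\frac1K\sum_{t_s/\sqrt K\le p\le n/K}\frac1p=\sum_{K\le e^{2s\ell}}\frac{s\ell-\frac12\log K+O_s(1)}{K\ell^2}\longrightarrow s^2.$$
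The $j$th factorial moment is the sum of $\prod1/N_i$ over $j$-tuples of admissible lengths with sum at most $n$. Lengths exceeding $n/j$ contribute only $O_{s,j}(1/\ell)$ to the mean. So this moment tends to $s^{2j}$, and $X_s$ converges in law to Poisson($s^2$).

**A good event.** W.h.p. the following all hold during steps $1,\dots,n$.

1. No width receives more than $L^2$ outputs in a step, and no step has two outputs of height at least $n^{0.9}$.
2. Every giant output of height at least $y$ is a departure from a top family.
3. At most $n^{7\delta}$ of the states have $U>0$.
4. No input enters a nonempty top family, and no two inputs enter the same top family in one step.

For 1, use Lemma 5(a). Two such outputs occur in a given step with probability at most $(n^{0.1}\tau_*/n^{0.9})^2$.

For 2, Proposition 11(b) and the proof of Lemma 12 bound the expected number of exceptions by $n^{1-10\delta+o(1)}\tau_*/y=o(1)$.

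For 3, Lemma 5(c) gives $\mathbb P(U_t>0)\le3n\tau_*/Q^2=n^{-1+6\delta+o(1)}$.

For 4, entries require $U>0$. From such a state, the expected number of entries into a given top family is at most $\xi=nL/Q^2$, and the expected number of pairs is at most $\xi^2$. So a violation has probability at most $n^{3\delta}\xi+n\xi^2\le n^{-1+13\delta}$. Now sum over steps, using the estimate for 3.

By 4, we may treat each original family as isolated until it is empty. Lemma 9 applies to it with $J=\lceil n^{3\delta}\rceil$.

**Upper bound.** Fix $s'>s$. Consider an original family of mass $pK$. Outside a negligible event it is empty after $pL^2$ steps. By Lemma 9 and (3), the expected number of its departures of area exceeding $L^2p\sqrt K$ during those steps is at most
$$\frac Jp\big(J^3+3pL^2J^{-2}\big)\le\frac{4L^2}J.$$
So w.h.p. no original family has such a departure. Assume this, the good event, and $X_{s'}=0$.

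Each new top family is created by one input, cut from a width $l$ with $a_l\ge Q$. By 1, $la_l$ is at most $n^{0.91}$ plus the area of a single output of height at least $y$ from the preceding step. By 2, that output is non-giant, or departs from an original family, or departs from an earlier new family. By induction and 3, every new family has mass at most
$$L^2t_{s'}+n^{7\delta+0.91}\le b:=2L^2t_{s'}.$$
The original primes are also at most $b$.

Let $A_u$ be the event that no part has a prime factor exceeding $b$ at times $1,\dots,u$. We have shown that $\mathbb P(A_n)\ge e^{-s'^2}-o(1)$. On $A_u$ we have $\Gamma_u\ge V_u/b$, so Lemma 12 gives
$$\mathbb E[\Phi_{u+1};A_{u+1}]\le\Big(1-\frac1{2b}\Big)\mathbb E[\Phi_u;A_u]+\mathbb Ee_u.$$
At $u=t_s/2$, it follows that
$$\mathbb E[\Phi_u;A_u]\le2n^2e^{-(u-1)/2b}+n^{2-\delta/2}=o(t_s^2).$$
Proposition 13 now gives $\mathsf d_{1^n}(t_s)\le1-e^{-s'^2}+o(1)$. Let $s'\downarrow s$.

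**Lower bound.** Fix $0<s'<s$, and suppose $\lambda_1$ has a part $pK$ counted by $X_{s'}$. We claim that w.h.p. a prime factor at least $Lt_s$ appears by time $t_s$. This is immediate if $p\ge Lt_s$.

Otherwise put $G=\lceil2Lt_s/p\rceil$. Then $\sqrt K/G\ge t_{s'}/(3Lt_s)\ge L^{10}$. Follow the family for $T=\lfloor p/2L\rfloor\le t_s/2$ steps. It loses at most a fraction $1/(2L)$ of its mass in expectation, so w.h.p. it keeps at least half.

Call a step *rich* if its rescaled step has at least $L^4$ outputs of height at least $G$. For $K/2\le m\le K$, use the Poisson representation of the outputs of a stationary step on $\mathcal P_m$. Before conditioning, the number with height in $[G,2G]$ and width at most $\sqrt K/G$ has mean at least $cL^{10}$. By (4), the stationary step is rich w.h.p. By Lemma 9 and Markov's inequality, w.h.p. at least $T/2$ of our steps are rich.

A rich step produces a departure of height at least $pG\ge2Lt_s$ with conditional probability at least $L^4/(2p)$. So w.h.p. at least $L^2$ steps produce such a departure.

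After each of these steps, the next cut has an input whose height is a prime in $[Lt_s,2Lt_s]$ with conditional probability at least $c/L$. Indeed, in a uniform permutation of at least $2Lt_s$ objects, the number of cycles with such a length has mean $\asymp1/L$, and its second factorial moment is at most the square of its mean. W.h.p. one of these trials succeeds, which proves the claim.

Once it appears, this prime factor survives until time $t_s$ with probability at least $1-1/L$. Under $\pi$, w.h.p. no part is as large as $t_s$. Hence $\mathsf d_{1^n}(t_s)\ge1-e^{-s'^2}-o(1)$. Let $s'\uparrow s$. ∎
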